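\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Sc}{\overline{\mathcal{S}}}

\title{\bf A short proof of uniqueness for optimal dual quantizers\\
of $1D$ $\log$-concave distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jourdain and Pag\`es proved that, for a $\log$-concave density on a compact
interval and any $r\ge1$, the $L^r$ dual quantization error has exactly one
critical point at each level $N$. We give a short self-contained proof. Two
critical grids are compared at the first index where their difference is
largest, and one line of inequalities yields a contradiction. No Hessian,
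spectral bound or mountain pass lemma is needed. As a by-product, the same
comparison extends the geometric convergence of their Lloyd like algorithm from
$r=2$ to every $r\ge1$.
\end{abstract}

\section{Introduction}

Dual (or Delaunay) quantization is due to Pag\`es and Wilbertz~\cite{PW0,PW1},
who designed it for numerical problems in finance. Like the more classical
Voronoi quantization (see~\cite{GL}), it approximates a random variable by one
taking finitely many values. Its distinctive feature is that the approximation
is unbiased, whatever the grid.

On the real line the construction is as follows. Let $X$ have a compactly
supported distribution $\mu$, and let $\Gamma=\{x_1<\cdots<x_N\}$ be a grid whose
convex hull contains ${\rm supp}(\mu)$. When $X$ lies in a cell $[x_{i-1},x_i]$, at
distances $s$ and $t$ from its left and right ends, it is rounded to
$\widehat X=x_{i-1}$ with probability $\frac{t}{s+t}$ and to $\widehat X=x_i$ with
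probability $\frac{s}{s+t}$. Thus $\E(\widehat X\,|\,X)=X$. Fix $r\in[1,+\infty)$
and set
\[
e(s,t)=\frac{t\,s^r+s\,t^r}{s+t}\quad\text{if } s,t>0,
\qquad e(s,t)=0\quad\text{elsewhere on }\R^2 .
\]
The $r$-th power of the quantization error is then
\begin{equation}\label{eq:error}
\E\,|X-\widehat X|^r=\sum_{i=2}^N\int e(\xi-x_{i-1},\,x_i-\xi)\,\mu(d\xi).
\end{equation}
A grid is \emph{$L^r$-optimal at level $N$} if it minimizes this error among
grids with at most $N$ points whose convex hull contains ${\rm supp}(\mu)$.

For Voronoi quantization, uniqueness of the optimal grid of a $\log$-concave
density goes back to Fleischer~\cite{Fl}, Trushkin~\cite{Tr} and
Kieffer~\cite{Ki83}, and the exponential convergence of Lloyd's algorithm to
Kieffer~\cite{Ki82}. The dual counterpart of the uniqueness theorem is the main
result of Jourdain and Pag\`es~\cite{JP}. Their proof follows Lamberton and
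Pag\`es~\cite{LP}. It computes the Hessian of the error, shows by a refined
Gershgorin lemma that it is positive definite at every critical point, checks
that small gradient steps preserve the set of ordered grids, and concludes by a
mountain pass lemma. The same strategy was recently applied to Bregman
divergences in~\cite{BP}. For $r=2$ only, \cite[Section~3]{JP} contains a second
proof, based on the Jacobian of a fixed point map. We know of no other proof.

The proof given in Section~\ref{sec:unique} works with the first order condition
alone. After division by the density at $x_i$, this condition equates a
contribution of the left cell with a contribution of the right cell. Each
contribution grows with the length of its cell, by convexity of $|\cdot|^r$.
Translation to the right favours the left one, by $\log$-concavity. A maximum
principle then rules out two distinct solutions.

The underlying devices are classical. Looking at the point of largest
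displacement is the usual discrete maximum principle, in the spirit of the
sliding method~\cite{BN}. The translation property is the monotone likelihood
ratio property of $\log$-concave densities~\cite{Ka}, and the effect of
translating a cell is a familiar theme in the Voronoi
theory~\cite{Tr,Ki82,Ki83}. Our two monotonicity properties are integrated
forms of the sign conditions found in~\cite{JP} for the off-diagonal entries and
the row sums of the Hessian. The contribution of this note is to obtain them
without second derivatives and to apply them directly to two grids, which
removes the passage from local to global uniqueness.

Section~\ref{sec:lloyd}, which is not needed for uniqueness, uses the same
comparison to recover the convergence theorem of~\cite{JP} for the dual Lloyd
algorithm and to extend it to all $r\ge1$.

\section{Uniqueness of critical points and of optimal grids, $r\ge1$}
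\label{sec:unique}

Let $-\infty<a<b<+\infty$ and $N\ge3$. We write
\[
\Sp=\{(x_2,\ldots,x_{N-1}) : a<x_2<\cdots<x_{N-1}<b\},
\]
and $\Sc$ for the closure of $\Sp$. By convention $x_1=a$, $x_N=b$ and
$\Delta x_i=x_i-x_{i-1}$. Let $L_N(x)$ be the right-hand side
of~\eqref{eq:error}. It makes sense for every $x\in\R^{N-2}$. The two statements
below are Theorem~2.1 and Corollary~2.2 of~\cite{JP}.

\begin{Theorem}[Uniqueness of critical points]\label{thm:main}
Let $r\in[1,+\infty)$ and let $\mu$ be an atomless probability measure on $[a,b]$.

\noindent $(a)$ $L_N$ is differentiable on $\Sp$ and $\nabla L_N$ extends
continuously to $\Sc$.

\noindent $(b)$ Suppose that $\mu$ has a density $f$, positive and $\log$-concave
on $(a,b)$ and null elsewhere. Then this extension has exactly one zero $x^\star$
in $\Sc$, and $x^\star\in\Sp$.
\end{Theorem}

\begin{Corollary}[Uniqueness of optimal grids]\label{cor:main}
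If $\mu$ is atomless and ${\rm conv}({\rm supp}(\mu))=[a,b]$, every $L^r$-optimal
grid at level $N$ is of the form $\{a,x_2,\ldots,x_{N-1},b\}$ with $x\in\Sp$ and
$\nabla L_N(x)=0$. Under the assumption of $(b)$, the grid given by $x^\star$ is
optimal and no other grid is.
\end{Corollary}

The only computation is contained in the next lemma. Set
$k(s,t)=\partial_te(s,t)$ for $s,t>0$, and $k(s,t)=0$ elsewhere.

\begin{Lemma}\label{lem:k}
The function $k$ is locally bounded on $\R^2$. For each $t>0$, the function
$s\mapsto k(s,t)$ is positive and strictly increasing on $(0,+\infty)$.
\end{Lemma}

\begin{proof}
For $s,t>0$, let $\sigma=\frac{t^r-s^r}{t+s}$ be the slope of the chord of
$|\cdot|^r$ over $[-s,t]$. Then $e=s^r+s\sigma$, so that
\begin{equation}\label{eq:k}
k(s,t)=\frac{s}{s+t}\,\big(r\,t^{r-1}-\sigma\big).
\end{equation}
Since $-s^{r-1}<\sigma<t^{r-1}$, both factors are positive and locally bounded.
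The first is strictly increasing in $s$. The second is non-decreasing in $s$,
because the slope of a chord of a convex function cannot increase when its left
end moves to the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the gradient.}
The function $e$ is symmetric, continuous on $\R^2$ and $C^1$ off the axes, with
locally bounded partial derivatives $k(t,s)$ and $k(s,t)$. In particular it is
locally Lipschitz. For a given $x$, the integrands in~\eqref{eq:error} are $C^1$
near $x$ unless $\xi$ belongs to the $\mu$-null set $\{x_1,\ldots,x_N\}$. By
dominated convergence, $L_N$ is $C^1$ on the whole of $\R^{N-2}$, with
\begin{equation}\label{eq:grad}
\partial_{x_i}L_N(x)=\int k(\xi-x_{i-1},\,x_i-\xi)\,\mu(d\xi)
-\int k(x_{i+1}-\xi,\,\xi-x_i)\,\mu(d\xi)
\end{equation}
for $2\le i\le N-1$. This proves $(a)$. From now on $\mu$ is as in $(b)$.

\smallskip
\emph{Step 2: the boundary, and existence.}
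Let $x\in\Sc\setminus\Sp$. Some of the gaps $\Delta x_j$ vanish, but not all. So,
for some $i$, exactly one of $\Delta x_i$ and $\Delta x_{i+1}$ vanishes. The
corresponding integral in~\eqref{eq:grad} is zero and the other is positive.
Hence $\partial_{x_i}L_N(x)\ne0$, and moving $x_i$ slightly into the
non-degenerate cell lowers $L_N$ while staying in $\Sc$. Thus the boundary
contains no zero of $\nabla L_N$ and no minimizer of $L_N$ over $\Sc$. By
compactness a minimizer $x^\star$ exists. It lies in the open set $\Sp$, so
$\nabla L_N(x^\star)=0$.

\smallskip
\emph{Step 3: uniqueness.}
For $z\in(a,b)$ and $h\ge0$, put
\[
A(z,h)=\int_0^h k(h-t,t)\,\frac{f(z-t)}{f(z)}\,dt,\qquad
B(z,h)=\int_0^h k(h-t,t)\,\frac{f(z+t)}{f(z)}\,dt .
\]
Dividing~\eqref{eq:grad} by $f(x_i)$, we see that $x\in\Sp$ is critical if and
only if
\begin{equation}\label{eq:master}
A(x_i,\Delta x_i)=B(x_i,\Delta x_{i+1}),\qquad 2\le i\le N-1 .
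\end{equation}
By Lemma~\ref{lem:k}, \emph{$A$ and $B$ are strictly increasing in $h$}. By
concavity of $\log f$, for each $t>0$ the ratio $f(z-t)/f(z)$ is non-decreasing
in $z\in(a,b)$ and the ratio $f(z+t)/f(z)$ is non-increasing. Therefore
\emph{$A$ is non-decreasing in $z$ and $B$ is non-increasing in $z$}.

Suppose that $x\neq y$ in $\Sp$ both solve~\eqref{eq:master}. Exchanging them if
necessary, we may assume that $\max_{1\le j\le N}(y_j-x_j)>0$. Let $i$ be the
\emph{smallest} index at which this maximum is attained. The two grids have the
same endpoints, so $2\le i\le N-1$, and the choice of $i$ gives
\[
y_i>x_i,\qquad \Delta y_i>\Delta x_i,\qquad \Delta y_{i+1}\le\Delta x_{i+1}.
\]
Consequently
\[
A(x_i,\Delta x_i)<A(y_i,\Delta y_i)=B(y_i,\Delta y_{i+1})
\le B(x_i,\Delta x_{i+1}),
\]
which contradicts~\eqref{eq:master}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
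Since $k>0$ on $(0,+\infty)^2$ and $e$ is symmetric, the error at a point $\xi$
interior to a cell strictly decreases when that cell shrinks. Let $\Gamma$ be a
competing grid which is not of the form $\{a,x_2,\ldots,x_{N-1},b\}$ with
$x\in\Sp$. The set $\Gamma'=(\Gamma\cap[a,b])\cup\{a,b\}$ has at most $N$ points.
Complete it, if necessary, to $N$ points of $[a,b]$. No cell grows in this
process. If $a\notin\Gamma$ or $b\notin\Gamma$, an end cell, which has positive
mass, strictly shrinks. Otherwise $\Gamma'$ has fewer than $N$ points, and we
place a new point inside a cell of positive mass. In both cases the error
strictly decreases. Hence the optimal grids are exactly those given by the
minimizers of $L_N$ over $\Sp$, and these are critical points. Under the
assumption of $(b)$, $x^\star$ is a minimizer by Step~2 and the only one by
Step~3.
\end{proof}

\noindent{\bf Remark.} Log-concavity is used only for the monotonicity of $A$ and
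$B$ in $z$. The counter-example in~\cite[Section~2]{JP} shows that it cannot
simply be dropped.

\section{A by-product: the Lloyd like algorithm for every $r\ge1$}
\label{sec:lloyd}

\paragraph{The fixed point map.}
Let $\mu$ be as in Theorem~\ref{thm:main}$(b)$. For $a\le u<v\le b$, the case
$N=3$, applied to $\mu$ conditioned on $[u,v]$, shows that the equation
\[
A(z,z-u)-B(z,v-z)=0
\]
has a unique solution $z=M(u,v)$ in $(u,v)$. We also set $M(u,u)=u$. The
left-hand side is strictly increasing in $z$ and non-increasing in $u$ and $v$,
so $M$ is non-decreasing in each variable. Hence
\[
T_i(x)=M(x_{i-1},x_{i+1}),\qquad 2\le i\le N-1,
\]
defines a map $T:\Sc\to\Sc$, and $T(x^\star)=x^\star$. When $r=2$ we have
$k(s,t)=s$, and the equation becomes $F(z)=\frac1{v-u}\int_u^vF(\xi)\,d\xi$,
where $F$ is the distribution function of $\mu$. So $T$ is then the map
of~\cite[Section~3]{JP}.

\paragraph{Convergence.}
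For $r=2$ the next result is~\cite[Theorem~3.1]{JP}. The idea of propagating a
gain inwards from the two fixed endpoints is taken from there.

\begin{Theorem}\label{thm:lloyd}
Let $r\ge1$ and $\widetilde N=\lceil N/2\rceil-1$. There exists $\rho\in[0,1)$
such that, for all $x\in\Sc$ and all integers $\ell\ge0$,
\[
|T^\ell(x)-x^\star|_\infty\le
\rho^{\lfloor \ell/\widetilde N\rfloor}\,|x-x^\star|_\infty .
\]
In particular $x^\star$ is the only fixed point of $T$. If $f$ is strictly
$\log$-concave on $(a,b)$, the exponent $\lfloor \ell/\widetilde N\rfloor$ may be
replaced by $\ell$.
\end{Theorem}

\begin{proof}
By the reflection $\xi\mapsto-\xi$, it is enough to bound the coordinates of
$T^\ell(x)-x^\star$ from above. All constants below are independent of $x$. They
can be taken the same for all indices and for both orientations. Let
$\delta=|x-x^\star|_\infty$, fix $i\in\{2,\ldots,N-1\}$ and write
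\[
m=x_i^\star,\quad h=\Delta x_i^\star,\quad g=\Delta x_{i+1}^\star,\qquad
z=T_i(x),\quad h'=z-x_{i-1},\quad g'=x_{i+1}-z .
\]
With $d=z-m$, $\alpha=x_{i-1}-x^\star_{i-1}$ and $\beta=x_{i+1}-x^\star_{i+1}$, we
have $h'-h=d-\alpha$ and $g'-g=\beta-d$.

For $s,t>0$, formula~\eqref{eq:k} and the bounds on $\sigma$ give
\[
0<\partial_sk(s,t)=\frac{t(rt^{r-1}-\sigma)+s(rs^{r-1}+\sigma)}{(s+t)^2}
\le(r+1)(s+t)^{r-2}.
\]
Since also $k(0+,t)=0$, dominated convergence shows that the strictly increasing
functions $A(m,\cdot)$ and $B(m,\cdot)$ have finite positive derivatives at $h$
and $g$ respectively. Their difference quotients based at these points therefore
stay, on $[0,b-a]$, in some interval $[c_0,C_0]\subset(0,+\infty)$. As
$A(m,h)=B(m,g)$, there are $p,q\in[c_0,C_0]$ such that
\begin{equation}\label{eq:R}
R:=B(m,g')-A(m,h')=q(g'-g)-p(h'-h)=p\alpha+q\beta-(p+q)d .
\end{equation}
Suppose that $d>0$. If $x_{i-1}<x_{i+1}$, the comparison of Step~3 gives
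$B(m,g')\ge B(z,g')=A(z,h')$, whence
\begin{equation}\label{eq:Rpos}
R\ge A(z,h')-A(m,h')\ge0 .
\end{equation}
If $x_{i-1}=x_{i+1}$, then $h'=g'=0$ and $R=0$.

\smallskip
\noindent -- \emph{$\log$-concave case.}
We have shown that either $d\le0$ or $d\le\frac{p\alpha+q\beta}{p+q}$. In
particular $|T(x)-x^\star|_\infty\le\delta$, so all iterates stay within distance
$\delta$ of $x^\star$. Both weights $\frac p{p+q}$ and $\frac q{p+q}$ are at least
$c=\frac{c_0}{2C_0}$. Induction on $\ell$ therefore yields
\[
(T^\ell(x))_j-x_j^\star\le(1-c^\ell)\,\delta
\qquad\text{whenever }\min(j-1,N-j)\le\ell .
\]
Indeed, the left-hand side is zero for $j\in\{1,N\}$, and any other index
concerned at step $\ell+1$ has a neighbour concerned at step $\ell$. For
$\ell=\widetilde N$ all indices are covered, and the claim follows with
$\rho=1-c^{\widetilde N}$.

\smallskip
\noindent -- \emph{Strictly $\log$-concave case.}
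We must show that $d\le\rho\,\delta$ for some constant $\rho<1$, and we may assume
$d>0$. If $h'<h/2$, then
$d\le\delta-h/2\le\big(1-\frac{h}{2(b-a)}\big)\delta$.

Suppose now that $h'\ge h/2$. Let $\psi=\log f$, with right derivative $\psi'$,
and let $\gamma=\psi'(m-h/8)-\psi'(m)>0$. For $t\in[h/4,h/2]$, the function
$w\mapsto\psi(w-t)-\psi(w)$ is non-decreasing on $[m,z]$, with right derivative
at least $\gamma$ as long as $w\le m+h/8$. Hence
\[
\frac{f(z-t)}{f(z)}-\frac{f(m-t)}{f(m)}
\ge\gamma\min(d,h/8)\,\frac{f(m-t)}{f(m)}
\ge\frac{\gamma\,h\,d}{8(b-a)}\,\frac{f(m-t)}{f(m)} .
\]
The left-hand side is non-negative for all other $t>0$, and
$k(h'-t,t)\ge k(h/2-t,t)$. Integrating, we deduce from~\eqref{eq:Rpos} that
$R\ge\kappa d$ for some constant $\kappa>0$. Then~\eqref{eq:R} gives
$d\le\frac{p+q}{p+q+\kappa}\,\delta\le\frac{2C_0}{2C_0+\kappa}\,\delta$.
\end{proof}

\end{document}
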